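# On the vacua of the S-dual $\mathbb C^3/\mathbb Z_3$ orientifold theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Etxebarria, Heidenreich and Wrase conjectured that, for odd $N$, two chiral gauge theories with groups $SO(N-4)\times SU(N)$ and $Sp(N+1)\times SU(N-3)$ are S-dual. We prove for all odd $N$ that their moduli spaces of baryonic vacua, mixed branches included, have isomorphic normalizations. The isomorphism respects the baryon charge and the continuous global symmetries. Both spaces are built from orthogonal bundles of rank eight on the projective plane, and the duality map is triality.

## 1. Introduction

Dual supersymmetric gauge theories must have the same moduli space of vacua. This is a prediction about algebraic varieties, which can be tested without constructing the quantum theories. For the baryonic branch of Seiberg duality it comes down to the isomorphism between two Grassmannians. For the S-duality of the $\mathcal N=4$ theories with groups $SO(2n+1)$ and $Sp(2n)$, it comes down to the coincidence of two Weyl groups.

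A much less transparent example was proposed in [1]. D3-branes at an orientifold of $\mathbb C^3/\mathbb Z_3$ carry one of two $\mathcal N=1$ theories,

$$
\begin{array}{llll}
{\rm A}: & SO(N-4)\times SU(N), & A^i\in(\square,\overline\square), & B^i\in(1,\Lambda^2),\\[2pt]
{\rm B}: & Sp(N+1)\times SU(N-3), & \tilde A^i\in(\square,\overline\square), & \tilde B^i\in(1,S^2),
\end{array}\tag{1.1}
$$

where $i=1,2,3$ and the superpotential has the form $\epsilon_{ijk}\,{\rm tr}\,A^iA^jB^k$. The conjecture of [1] is that A and B are dual when $N$ is odd. It was supported there by anomalies, discrete symmetries, expansions of the superconformal index and a partial comparison of the moduli spaces. A string-theoretic argument was given in [2], and the proposal was extended to other toric singularities in [3].

The difficult part of the comparison concerns the vacua in which baryons do not vanish. In theory A one meets triples of skew $N\times N$ matrices $B^k$ such that the $3N\times3N$ matrix $(\epsilon_{ijk}B^k)$ has rank at most $2N+8$. In theory B one meets triples of $(N+1)\times(N-3)$ matrices satisfying quadratic equations. The duality has to identify invariants of degree $N$ in the first set of matrices with invariants of degree $N-3$ in the second. To our knowledge, no map between the two quotient spaces has been constructed for general $N$.

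In this paper we construct such a map and prove that it extends to an isomorphism of the normalized moduli spaces. A generic vacuum of A on the baryonic branch is an $SO_8$-bundle on $\mathbb P^2$ with $c_2=N$. The corresponding vacuum of B is its half-spinor bundle. This explains both the parity of $N$ and the shift $N\to N-3$.

The idea that S-duality acts on $SO(8)$ by triality is due to Seiberg and Witten [4] and, for orientifold planes, to Sen [5]. Complexes of sheaves on $\mathbb P^2$ were used to describe the theories (1.1) in [2]. We also rely on the classical theory of monads and Uhlenbeck spaces [6, 7, 8, 9]. We do not prove the equality of the superconformal indices conjectured in Appendix G of [1]. (For the $\mathcal N=4$ pair, the Schur limit of the analogous identity was recently proved in [10].)

Section 2 defines the moduli spaces. In Section 3 their points are described by bundles and points on $\mathbb P^2$. The duality map is constructed in Section 4 on the locus of bundles. In Section 5 it is extended over the point-like instantons and to the mixed branches, which gives the main result, Theorem 5.1. The Appendix contains examples with small $N$.

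## 2. The two theories and their spaces of vacua

To take account of the dynamics of $SO(N-4)$, we pass in theory A to the Seiberg dual of this factor [11]. The dual group is $SO(2N+8)$. The fields $B^i$ become massive together with a part of the mesons, and there remain the dual quarks $\alpha$ and six symmetric matrices $\phi$. We take this description as the definition of the vacua of A. In theory B we write $\alpha=\tilde A$ and $\phi=\tilde B$. No further physical input is used.

Let $W=\mathbb C^3$ with a fixed volume form, let $\mathbb P^2$ be the plane of lines in $W$, and put $\mathcal Q=(W\otimes\mathcal O)/\mathcal O(-1)$. The bundle $\mathcal Q$ has a skew form with values in $\mathcal O(1)$. The two theories are specified by the following data.

| | A | B |
|---|---|---|
| $\dim H$ | $N$ | $N-3$ |
| $V$ | $\mathbb C^{2N+8}$, orthogonal | $\mathbb C^{N+1}$, symplectic |
| $G$ | $SO(V)\times GL(H)$ | $Sp(V)\times GL(H)$ |
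| $\mathcal E_{-1},\ \mathcal E_0,\ \mathcal E_1$ | $\mathcal O(-1),\ \mathcal O,\ \mathcal O(1)$ | $\mathcal O,\ \mathcal Q,\ \mathcal O(1)$ |
| space of $\alpha$ | ${\rm Hom}(H,V)\otimes W^*$ | ${\rm Hom}(H,V)\otimes W$ |
| $R={\rm Hom}(\mathcal E_{-1},\mathcal E_1)$ | $S^2W^*$ | $W^*$ |
| $\delta$ | $(\det H)^{-2}$ | $(\det H)^{-1}$ |
| $s$ | $0$ | $1/2$ |

In both cases $V\otimes\mathcal E_0$ has a *symmetric* form with values in $\mathcal O(2s)$. The field $\alpha$ and its transpose $\beta$ are maps of bundles

$$
H\otimes\mathcal E_{-1}\xrightarrow{\ \alpha\ }V\otimes\mathcal E_0\xrightarrow{\ \beta\ }H^*\otimes\mathcal E_1. \tag{2.1}
$$

Their composition $m(\alpha)=\beta\alpha$ lies in $S^2H^*\otimes R$. The field $\phi$ lies in the dual space, and the superpotential is $\langle\phi,m(\alpha)\rangle$. Its critical points are given by

$$
m(\alpha)=0,\qquad \phi\circ dm_\alpha=0. \tag{2.2}
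$$

A *baryon of charge $k$* is a $G$-equivariant polynomial in the fields with values in $\delta^k$. The baryons of charge one which depend only on $\alpha$ have degree $2N$ in A and degree $N-3$ in B. In the notation (1.1) they are the operators $B^N$ and $\tilde A^{N-3}$, both of R-charge $2N/3-4$.

We call $\alpha$ *semistable* if some baryon of positive charge, depending only on $\alpha$, is non-zero at $\alpha$. Let $X$ be the reduced variety of semistable solutions of $m(\alpha)=0$. Let $Z$ be the reduced variety of solutions of (2.2) with $\alpha\in X$. Put

$$
Y_N=X/\!/G,\qquad \mathcal M_N=Z/\!/G. \tag{2.3}
$$

We add a superscript A or B when necessary. The projective variety $Y_N$ is the *baryonic branch*. The *moduli space of baryonic vacua* $\mathcal M_N$ also contains the mixed branches, on which $\phi\neq0$. Solutions of (2.2) with unstable $\alpha$ are not considered in this paper.

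We shall see that $\delta$ descends to a line bundle $\mathcal L$ on $\mathcal M_N$. Its restriction to $Y_N$ is then ample. Removing the zero section from $\mathcal L^{-1}$ gives the quotient of $Z$ by the complexified gauge group, in which $GL(H)$ is replaced by $SL(H)$. The group $SL(W)\times\mathbb C^*$ acts on all these objects, with $\mathbb C^*$ rescaling $\phi$.

## 3. Vacua as bundles and points on the plane

The results of this section are variants of known facts on monads [7, 8, 9]. We give proofs which cover both theories at once.

Let $\mathcal A$ be the abelian category of complexes

$$
C=(C_{-1}\otimes\mathcal E_{-1}\to C_0\otimes\mathcal E_0\to C_1\otimes\mathcal E_1)
$$

in degrees $-1,0,1$, where the $C_i$ are vector spaces. By Beilinson's theorem [6, 12], $\mathcal A$ is the heart of a t-structure on $D^b(\mathbb P^2)$. The Ext groups between its objects are computed by the complex of termwise homomorphisms. An object $C$ of the derived category belongs to $\mathcal A$ if and only if the three objects $C\otimes T_i$ have hypercohomology only in degree one, and then $C_i=\mathbb H^1(C\otimes T_i)$. Here

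$$
(T_{-1},T_0,T_1)=(\mathcal O(-2),\Omega^1,\mathcal O(-1))\quad\text{or}\quad(\mathcal O(-3),\mathcal O(-2),\mathcal O(-1))
$$

in cases A and B respectively. This description also holds in families.

The slopes satisfy $-3<s+\mu(T_i)<0$. By Serre duality, for a torsion-free sheaf $F$ we therefore have

$$
\mu_{\max}(F)\le s\ \Rightarrow\ H^0(F\otimes T_i)=0,\qquad
\mu_{\min}(F)\ge s\ \Rightarrow\ H^2(F\otimes T_i)=0. \tag{3.1}
$$

Put $d(C)=c_1(C)-s\,{\rm rk}\,C$. On $\mathcal A$ this is a positive multiple of $\dim C_{-1}-\dim C_1$. An object with $d=0$ is called semistable if $d\le0$ on its subobjects, and stable if the inequality is strict on proper non-zero subobjects.

**Lemma 3.1.** *A vector bundle $E$ of slope $s$ is slope-semistable if and only if it is a semistable object of $\mathcal A$.*

*Proof.* Let $E$ be slope-semistable. Then $E\in\mathcal A$ by (3.1). For a subobject $C'$ with quotient $C''$, we have $\mathcal H^{-1}(C')=0$ and an exact sequence

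$$
0\to\mathcal H^{-1}(C'')\to\mathcal H^0(C')\to E.
$$

The first sheaf embeds in a sum of copies of $\mathcal E_{-1}$, so $d(\mathcal H^0(C'))\le0$. The sheaf $\mathcal H^1(C')$ is a quotient of a sum of copies of $\mathcal E_1$, so it has $d\geq 0$. Hence $d(C')\le0$.

Conversely, suppose that $E\in\mathcal A$ is not slope-semistable. Let $F\subset E$ be the part of its Harder–Narasimhan filtration with slopes greater than $s$. The vanishing of cohomology for $E$ gives $H^0(F\otimes T_i)=0$ and $H^2((E/F)\otimes T_i)=0$. Together with (3.1), this shows that $F$ and $E/F$ lie in $\mathcal A$. Thus $F$ is a subobject with $d>0$. ∎

For $x\in\mathbb P^2$ put $P_x=\mathcal O_x[-1]$. This is the Koszul complex of the point. Its dimension vector is $(1,2,1)$ in case A and $(1,1,1)$ in case B. It is stable, since every proper non-zero subobject has $C_{-1}=0$ and $C_1\ne0$.

**Lemma 3.2.** *The stable objects of $\mathcal A$ are the $P_x$ and the slope-stable bundles of slope $s$.*

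*Proof.* Let $C$ be stable. If its first differential has a kernel at $x$, then ${\rm Hom}(P_x,C)\ne0$. If its second differential has a cokernel at $x$, then ${\rm Hom}(C,P_x)\ne0$. In either case $C\cong P_x$. Otherwise $C$ is a bundle, and it is slope-semistable by Lemma 3.1. A saturated subsheaf of slope $s$ would be a subobject by (3.1), so $C$ is slope-stable.

Conversely, a slope-stable bundle $E$ is semistable in $\mathcal A$ and has a stable subobject with $d=0$. This subobject is a slope-stable bundle, because ${\rm Hom}(P_x,E)=0$. Hence it equals $E$. ∎

We now include the field $\phi$. Consider pairs $(C,\phi)$ with $C\in\mathcal A$ and $\phi\in{\rm Hom}(C_1,C_{-1})\otimes R^*$, satisfying the analogue of the second equation (2.2). That equation says that $\phi$ is a functional on ${\rm Ext}^2(C,C)$. By Serre duality it is a morphism

$$
\Phi:C\to C(-3).
$$

A subobject $C'$ is preserved by $\phi$ exactly when the functional vanishes on the image of ${\rm Ext}^2(C/C',C')$. Equivalently, the induced map $C'\to(C/C')(-3)$ is zero. Stability of pairs is defined using such subobjects.

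**Lemma 3.3.** *Let $(C,\Phi)$ be a stable pair with $C$ semistable. Then either $C=P_x$, or $C$ is a slope-stable bundle and $\Phi=0$.*

*Proof.* Let $C'$ be the largest subobject of $C$ which is an iterated extension of objects $P_x$, and put $C''=C/C'$. Then

$$
{\rm Hom}(P_x,C''(-3))\cong{\rm Hom}(P_x,C'')=0.
$$

For a slope-stable bundle $E$ of slope $s$ we also have ${\rm Hom}(E,C''(-3))=0$, as one sees on the stable factors of $C''$. By Lemma 3.2, ${\rm Hom}(C,C''(-3))=0$. Thus $C'$ is preserved by $\phi$.

If $C'=0$, then $\Phi=0$ and $C$ is a stable bundle. Otherwise $C=C'$, and the pair is a shifted sheaf of finite length on the total space of $\mathcal O(-3)$. Stability forces the length to be one. ∎

We use two standard facts of invariant theory.

1. By King [13], semistability of quiver representations agrees with semistability in the sense of invariant theory. The closed orbits in the semistable set are the direct sums of stable representations.
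2. By Luna [14] and Derksen–Weyman [15], the same criteria hold for self-dual representations under the group of isometries. Two self-dual representations which are isomorphic are isometric.

The complexes (2.1) are self-dual for $C\mapsto C^\vee\otimes\mathcal O(2s)$. The table in Section 2 gives, in both cases,

$$
{\rm ch}(C)\,e^{-sh}=8-Nh^2,\qquad h=c_1(\mathcal O(1)). \tag{3.2}
$$

In case B, for instance, the coefficient of $h^2$ is $-\frac34(N+1)-\frac14(N-3)$.

By an *orthogonal bundle of charge $N$* we mean a bundle which satisfies (3.2) and has a non-degenerate symmetric form with values in $\mathcal O(2s)$. In case A we also fix an orientation. Beilinson's complex is functorial, so the form on a semistable bundle is equivalent to a self-duality of its complex. An orientation of the bundle is equivalent to one of $V$. Hence the locally free part of the stack $[X/G]$ is the stack of slope-semistable orthogonal bundles of charge $N$. It is smooth, because ${\rm Ext}^2(E,E)=0$.

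A self-duality of $P_x\otimes S$ is a *symplectic* form on $S$. Indeed, $V=\mathcal Q_x\otimes S$ in case A and $V=S$ in case B. Since $\phi$ is symmetric, $\Phi$ lies in $\mathfrak{sp}(S)\otimes\mathcal O(-3)_x$, so its eigenvalues come in opposite pairs. Such a pair is a point of

$$
T={\rm Tot}\,\mathcal O(-3)/\pm1={\rm Tot}\,\mathcal O(-6).
$$

Combining these observations, we obtain the following statement.

**Proposition 3.1.** *In both theories, the points of $\mathcal M_N$ are the orthogonal sums*

$$
(E,0)\ \oplus\ \bigoplus_{a=1}^{j}\bigl(P_{x_a}\otimes\mathbb C^2,\ {\rm diag}(\Phi_a,-\Phi_a)\bigr), \tag{3.3}
$$

*where $E$ is a polystable orthogonal bundle of charge $N-2j$ and $(x_a,\pm\Phi_a)\in T$. The points of $Y_N$ are those with all $\Phi_a=0$.*

Let $Y_N^\circ\subset Y_N$ be the open subset where $j=0$. Its preimage in $X$ consists of the semistable bundles which specialize to a polystable bundle. This preimage is smooth, so $Y_N^\circ$ is normal.

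## 4. Spinor bundles and the duality map

From now on $N$ is odd. Consider the Clifford group

$$
\Gamma=(Spin_8\times\mathbb C^*)/\pm1,\qquad \nu(g,t)=t^2.
$$

The vector representation and $\nu$ give a double covering $\Gamma\to SO_8\times\mathbb C^*$. A half-spinor representation has dimension eight and carries a symmetric form, which $\Gamma$ multiplies by $\nu$. It gives a second double covering $\Gamma\to GSO_8$, onto the connected group of orthogonal similitudes. The surjectivity of this second map is the form of triality that we need.

Let $\mathcal S$ be the stack of $\Gamma$-bundles on $\mathbb P^2$ whose $\nu$-bundle is identified with $\mathcal O(1)$. The two representations associate to an object of $\mathcal S$ two bundles of rank eight:

- an oriented bundle $E$ with an $\mathcal O$-valued symmetric form;
- a bundle $F$ with an $\mathcal O(1)$-valued symmetric form.

If $\pm e_1,\dots,\pm e_4$ are the Chern roots of $E$, those of $F$ are $\frac12(h\pm e_1\pm e_2\pm e_3\pm e_4)$, with the product of the signs fixed. Therefore

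$$
{\rm ch}(F)\,e^{-h/2}=8+\sum_i e_i^2={\rm ch}(E). \tag{4.1}
$$

Thus $E$ and $F$ have the same charge.

To compare the baryons, fix a line $\ell\subset\mathbb P^2$ and put $\lambda(C)=\det R\Gamma(\ell,C(-1))$. Restricting (2.1) to $\ell$ gives

$$
\lambda(E)=(\det H)^2\ \text{ in A},\qquad \lambda(F)=\det V\otimes\det H=\det H\ \text{ in B}. \tag{4.2}
$$

So $\delta=\lambda^{-1}$ in both theories.

**Lemma 4.1.** *The line bundles $\lambda(E)$ and $\lambda(F)$ on $\mathcal S$ are isomorphic.*

*Proof.* Both are pulled back from the analogous stack on $\ell$, which is smooth. By Grothendieck's classification, the points of that stack correspond to the splittings

$$
E|_\ell=\bigoplus_{i=1}^4\bigl(\mathcal O(a_i)\oplus\mathcal O(-a_i)\bigr),\qquad a_1\ge a_2\ge a_3\ge|a_4|,\qquad \textstyle\sum a_i\ \text{odd}.
$$

Such a point has codimension $h^1(\ell,\Lambda^2E)$. Unless $a=(1,0,0,0)$, both $a_1+a_2$ and $a_1+a_3$ are at least two, so the codimension is at least two. It is therefore enough to compare the two characters of the automorphism group at $a=(1,0,0,0)$.

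At this point

$$
E|_\ell=\mathcal O(1)\oplus\mathcal O^6\oplus\mathcal O(-1),\qquad F|_\ell=\mathcal O(1)^4\oplus\mathcal O^4.
$$

The reductive part of the automorphism group is a connected Levi subgroup of $Spin_8$ with one-dimensional centre. Its characters are determined by their restrictions to the central one-parameter subgroup. This subgroup acts with weights $2,0,-2$ on the summands of $E|_\ell$ and with weights $1,-1$ on those of $F|_\ell$. The weight of $\lambda(E)$ is $2-(-2)=4$, and the weight of $\lambda(F)$ is $4\cdot1=4$. ∎

**Theorem 4.1.** *The correspondence $E\mapsto F$ is an $SL(W)$-equivariant isomorphism $Y_N^{\circ A}\cong Y_N^{\circ B}$. In both theories $\delta$ descends to a line bundle $\mathcal L$ on $\mathcal M_N$, and the isomorphism identifies the restrictions of these line bundles.*

*Proof.* Recall that $H^1(\mathbb P^2,\mathbb Z_2)=0$ and $H^2(\mathbb P^2,\mathbb Z_2)=\mathbb Z_2$. Suppose a family of bundles is to be lifted through a double covering of the structure group. If the topological obstruction vanishes on the fibres, then a lift exists and is unique up to isomorphism, étale locally on the base.

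In case A the obstruction is $w_2(E)+h$ modulo two. Since $w_2^2\equiv p_1\equiv c_2\pmod 2$, it vanishes exactly when the charge is odd.

In case B, the group $\pi_1(GSO_8)$ has two elements on which the multiplier has degree one. They are represented on $\ell$ by the two orientations of $\mathcal O(1)^4\oplus\mathcal O^4$. Exactly one of them comes from $\pi_1(\Gamma)=\mathbb Z$. Thus every $F$ has exactly one orientation for which it lifts.

By (4.1), the charge $N$ part of $\mathcal S$ is consequently a $\mathbb Z_2$-gerbe over each of the two stacks of orthogonal bundles of charge $N$.

The bundles $E$ and $F$ have the same adjoint bundle, $\Lambda^2E\cong(\Lambda^2F)(-1)$. Tensor operations preserve semistability and polystability. Conversely, suppose that the adjoint bundle of a principal bundle with connected reductive group has one of these properties. Then so does every bundle associated with an irreducible representation [16, 17]. Hence $E$ is semistable, or polystable, if and only if $F$ is.

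It follows that the preimages of $Y_N^{\circ A}$ and $Y_N^{\circ B}$ in $\mathcal S$ are the same open substack. Both varieties are universal for maps from this substack to schemes. They are therefore canonically isomorphic, and the isomorphism commutes with $SL(W)$.

By Kempf's criterion [18], $\delta$ descends if it is trivial on the stabilizers of closed orbits. We check this on the summands in (3.3). On the point summands the stabilizer acts through symplectic groups, so it acts trivially on $\det H$. In case A, each stable summand $E_i$ of $E$ has $\chi(\ell,E_i(-1))=0$, so all automorphisms of $E$ act trivially on $\lambda(E)$. Case B and the last assertion now follow from (4.2) and Lemma 4.1. ∎

**Remark.** A semistable bundle $F$ has charge at least three, since $\dim H=N-3$. The proof therefore shows that there are no semistable orthogonal bundles of charge one in theory A either. So $0\le j\le(N-3)/2$ in (3.3).

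## 5. Point-like instantons and the isomorphism of moduli spaces

We first show that the boundary $Y_N\setminus Y_N^\circ$ contains no irreducible component. The argument is an algebraic version of Taubes' gluing of an instanton [19].

**Lemma 5.1.** *In both theories $Y_N^\circ$ is dense in $Y_N$.*

*Proof.* By induction on $j$, it suffices to treat

$$
C=E\oplus(P_x\otimes S),\qquad S=\mathbb C^2,
$$

where $E$ is a polystable orthogonal bundle of either theory. Let $\alpha_0$ represent $C$.

Since $E$ is not a sum of line bundles, the commutant of ${\rm End}(E)$ in ${\rm End}(E_x)$ is non-commutative. It is closed under taking adjoints, so it contains a non-zero element $u\in\mathfrak{so}(E_x)$. This element preserves the fibre of every direct summand of $E$.

Consider surjections $I:E_x\to S$ with $II^*=0$. The operators $I^*I\in\mathfrak{so}(E_x)$ are the bivectors of isotropic planes, and they span $\mathfrak{so}(E_x)$. We choose $I$ such that

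$$
{\rm tr}(u\,I^*I)\ne0. \tag{5.1}
$$

We have ${\rm Ext}^1(E,P_x\otimes S)={\rm Hom}(E_x,S)$. So $I$ and its adjoint define a self-dual class in ${\rm Ext}^1(C,C)$, represented by some $a\in\ker dm_{\alpha_0}$.

The only non-zero block of ${\rm Ext}^2(C,C)$ is ${\rm Ext}^2(P_x,P_x)\otimes{\rm End}\,S$. Hence ${\rm coker}\,dm_{\alpha_0}=\mathfrak{sp}(S)$. The class of $m(a)$ in this cokernel is the Yoneda square of $a$, which is $II^*$ up to a non-zero constant. The map $I\mapsto II^*$ vanishes at our $I$ and is a submersion there. The implicit function theorem, applied to $t^{-2}m(\alpha_0+ta+t^2b)$ as a function of $a\in\ker dm_{\alpha_0}$ and $b$, gives an arc

$$
\alpha(t)=\alpha_0+ta+O(t^2)\quad\text{in }X.
$$

We claim that $\alpha(t)$ maps to $Y_N^\circ$ for small $t\ne0$. Suppose this fails along a sequence $t_n\to0$. By Proposition 3.1, a Jordan–Hölder filtration of $\alpha(t_n)$ then has at least two point factors. Passing to a subsequence, these filtrations converge to a filtration of $C$ by subobjects with $d=0$. The two copies of $P_x$ occur as separate steps of the limit filtration.

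Each term $C'$ of the limit filtration is a direct summand, say $C=C'\oplus C''$. The approximating subobjects are graphs of maps $\gamma_n:C'\to C''$ tending to zero. Let $\partial$ be the differential of $C$, and let $a_{21}$ be the block of the deformation which maps $C'$ to $C''$. Invariance of the graphs gives

$$
\partial\gamma_n-\gamma_n\partial+t_na_{21}=o(t_n).
$$

Thus $a_{21}$ is a limit of coboundaries, and hence a coboundary.

It follows that $I$ and $I^*$ preserve the filtration. Since the copies of $P_x$ are separate steps, $I^*I$ strictly lowers the induced filtration of $E_x$. The operator $u$ preserves that filtration, so ${\rm tr}(uI^*I)=0$. This contradicts (5.1). ∎

**Lemma 5.2.** *In both theories the boundary has codimension at least two in every component of $Y_N$.*

*Proof.* By Proposition 3.1, the boundary is the union of the images of

$$
Y^\circ_{N-2j}\times{\rm Sym}^j\mathbb P^2,\qquad j\ge1.
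$$

By Theorem 4.1 and Lemma 5.1, all the dimensions may be computed in either theory. For $N=3$ there is no boundary. For $N=5$ we have $Y_5^B=\mathbb P^5$, while $Y_3$ is a point (see the Appendix). So let $N\ge7$, and work in theory A.

Let $E$ be polystable of odd charge $c$, with group of orthogonal automorphisms $K$. By Luna's slice theorem [20], $Y_c^\circ$ is étale locally $U/\!/K$, where $U=H^1(\Lambda^2E)$. The Riemann–Roch formula gives

$$
\dim U=6c-28+\dim K. \tag{5.2}
$$

The $K$-module $U$ is self-dual. Indeed, $\Lambda^2E$ and $H^0(\Lambda^2E)$ are self-dual, $H^2(\Lambda^2E)=0$, and a bundle with $c_1=0$ has the same Euler characteristic as its dual.

Let $K'$ be the derived subgroup of the identity component of $K$. Since $K'$ has no characters, $\dim U/\!/K'\ge\dim U-\dim K'$. By self-duality, the weights of the remaining torus in $\mathbb C[U]^{K'}$ form a set symmetric under change of sign. Every rational invariant of this torus is then a ratio of regular invariants. Hence $\dim U/\!/K\ge\dim U-\dim K$. In particular, every component of $Y_N$ has dimension at least $6N-28$.

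For an upper bound, note that $c_2$ is additive on the stable summands of $E$. Summands which are not self-dual occur together with their duals, and symplectic summands have even multiplicity. Since $c$ is odd, some orthogonal stable summand $E_1$ has odd multiplicity and odd $c_2$. Its rank is at least three, because orthogonal bundles of smaller rank on $\mathbb P^2$ are sums of line bundles. Its multiplicity is therefore one.

Thus ${\rm Lie}\,K$ is a reductive subalgebra of $\mathfrak{so}_5$. Either $\dim K\le6$, or $E=E_1\oplus\mathcal O^5$.

Put $c=N-2j$. By (5.2), the points of the first kind contribute to the boundary a set of dimension at most

$$
6c-22+2j\le6N-32.
$$

The bundles of the second kind depend on at most $h^1(\Lambda^2E_1)=c-3$ parameters. They contribute a set of dimension at most $N-3\le6N-30$. ∎

We can now prove the main result.

**Theorem 5.1.** *Let $N\ge3$ be odd. The varieties $Y_N^A$ and $Y_N^B$ have the same normalization $\hat Y_N$. The normalizations of $\mathcal M_N^A$ and $\mathcal M_N^B$ are both isomorphic to*

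$$
\hat{\mathcal M}_N=\bigsqcup_{j=0}^{(N-3)/2}\hat Y_{N-2j}\times{\rm Sym}^jT,\qquad T={\rm Tot}\,\mathcal O_{\mathbb P^2}(-6). \tag{5.3}
$$

*The resulting isomorphism identifies the line bundles $\mathcal L$ and is equivariant under $SL(W)\times\mathbb C^*$.*

*Proof.* In either theory, the normalization of $Y_N$ is projective and the pull-back of $\mathcal L$ is ample. It contains the normal variety $Y_N^\circ$, with complement of codimension at least two by Lemmas 5.1 and 5.2. Hence it equals

$$
{\rm Proj}\bigoplus_{k\ge0}H^0(Y_N^\circ,\mathcal L^k).
$$

By Theorem 4.1 this graded ring is the same for A and B. The two actions of $SL(W)$ on it agree, since $SL(W)$ has no characters. This proves the first assertion.

In either theory, orthogonal sums define a morphism

$$
\sigma:\bigsqcup_j Y_{N-2j}\times{\rm Sym}^jT\longrightarrow\mathcal M_N.
$$

In case A we orient $\mathcal Q_x\otimes\mathbb C^2$ as a tensor product of two planes. By Proposition 3.1, $\sigma$ is surjective and has finite fibres.

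To see that $\sigma$ is proper, consider the endomorphisms of $H$ obtained by composing one component of each of $\alpha$, $\beta$ and $\phi$. They vanish on the summands with $\phi=0$. On $(P_x,\Phi)$ they act by the coordinates of the contraction ${\rm Tot}\,\mathcal O(-3)\to\mathbb C^3/\mathbb Z_3$. The traces of their products are functions on $\mathcal M_N$, and they pull back to the power sums which generate the coordinate ring of ${\rm Sym}^j(\mathbb C^3/\mathbb Z_6)$. The $j$-th piece of the source is proper over this affine variety. Therefore $\sigma$ is proper, and so finite.

Now take a point of the $j$-th piece whose first factor lies in $Y^\circ_{N-2j}$ and whose $j$ points lie off the zero section of $T$. Such points are dense by Lemma 5.1. By (3.3), each of them is the only preimage of its image. Thus $\sigma$ is birational. Since ${\rm Sym}^jT$ is normal, the normalization of $\mathcal M_N$ is (5.3).

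It remains to compare $\delta$ on a point summand. In case A we have $V=H\otimes\mathcal Q_x$, and the form on $V$ trivializes $\det H\otimes\mathcal O(1)_x$. In case B we have $H=V\otimes\mathcal O(-1)_x$ with $\det V$ trivial. In both cases $\delta=\mathcal O(2)_x$. So on each piece of (5.3), $\mathcal L$ is the external product of $\mathcal L$ on $\hat Y_{N-2j}$ and the line bundle on ${\rm Sym}^jT$ defined by $\mathcal O(2)^{\boxtimes j}$.

All these identifications commute with $SL(W)$. In both theories $\mathbb C^*$ acts by rescaling the $\Phi_a$. ∎

A baryon of charge $k$ and of degree $r$ in $\phi$ has R-charge $k(2N/3-4)+2r$ in either theory. This gives the following consequence.

**Corollary 5.1.** *The graded rings $\bigoplus_{k\ge0}H^0(\hat{\mathcal M}_N,\mathcal L^k)$ of the two theories are isomorphic, compatibly with the action of $SU(3)\times U(1)_R$.*

**Remark.** The variety $T$ resolves $\mathbb C^3/\mathbb Z_6$. In the brane picture, the $j$-th piece of (5.3) describes $j$ D3-branes moving on $T$, with the remaining ones dissolved in an $SO(8)$ gauge field on the exceptional plane. For even $N$ one has $w_2(E)=0$, and the half-spinor bundles of $E$ belong to theory A again. This agrees with the absence of a symplectic partner in that case.

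## Appendix. Small values of $N$

In theory B, the $Sp(V)$-invariants of $\alpha$ are the entries of a skew form $\omega$ on $H\otimes W^*$ of rank at most $N+1$. The equation $m(\alpha)=0$ says that $\omega\in\Lambda^2H^*\otimes S^2W$.

In theory A with $N\le7$ we have $3N<2N+8$. The $SO(V)$-invariants on $m(\alpha)=0$ are then freely generated by the entries of the three skew matrices $B^k$. In particular, $Y_N^A$ is normal for these $N$.

**$N=3$.** In theory B, $H=0$ and $Y_3$ is a point. The corresponding bundles are

$$
E=(S^2\mathcal Q)(-1)\oplus\mathcal O^5,\qquad F=\mathcal Q^{\oplus4}.
$$

Their automorphism groups are related by $\mathfrak{so}_5\cong\mathfrak{sp}_4$.

**$N=5$.** The rank condition on $\omega$ is empty, so $Y_5^B=\mathbb P(S^2W)=\mathbb P^5$. Theorem 5.1 recovers the known fact that the $SL_5$-invariants of three skew $5\times5$ matrices are freely generated by six quintics.

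**$N=7$.** Theorem 5.1 says that the fourteen-dimensional variety

$$
\mathbb P(\Lambda^2\mathbb C^7\otimes\mathbb C^3)/\!/SL_7
$$

is the normalization of

$$
\{[\omega]\in\mathbb P(\Lambda^2\mathbb C^4\otimes S^2\mathbb C^3):\ {\rm rk}\,\omega\le8\}/\!/SL_4,
$$

where $\omega$ is regarded as a skew $12\times12$ matrix.

## References

1. I. García-Etxebarria, B. Heidenreich, T. Wrase, *New N=1 dualities from orientifold transitions. Part I: Field theory*, arXiv:1210.7799.
2. I. García-Etxebarria, B. Heidenreich, T. Wrase, *New N=1 dualities from orientifold transitions. Part II: String theory*, arXiv:1307.1701.
3. I. García-Etxebarria, B. Heidenreich, *S-duality in N=1 orientifold SCFTs*, arXiv:1612.00853.
4. N. Seiberg, E. Witten, *Monopoles, duality and chiral symmetry breaking in N=2 supersymmetric QCD*, Nucl. Phys. B431 (1994) 484.
5. A. Sen, *F-theory and orientifolds*, Nucl. Phys. B475 (1996) 562.
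6. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978) 214.
7. W. Barth, K. Hulek, *Monads and moduli of vector bundles*, Manuscripta Math. 25 (1978) 323.
8. S. Donaldson, *Instantons and geometric invariant theory*, Commun. Math. Phys. 93 (1984) 453.
9. A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, in: The Unity of Mathematics, Birkhäuser, 2006.
10. M.-x. Huang, G.-f. Ren, X. Wang, *Superconformal index identities for dual gauge theories*, arXiv:2611.34487.
11. K. Intriligator, N. Seiberg, *Duality, monopoles, dyons, confinement and oblique confinement in supersymmetric $SO(N_c)$ gauge theories*, Nucl. Phys. B444 (1995) 125.
12. A. Bondal, *Representations of associative algebras and coherent sheaves*, Math. USSR Izv. 34 (1990) 23.
13. A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994) 515.
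14. D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975) 231.
15. H. Derksen, J. Weyman, *Generalized quivers associated to reductive groups*, Colloq. Math. 94 (2002) 151.
16. S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984) 269.
17. B. Anchouche, I. Biswas, *Einstein–Hermitian connections on polystable principal bundles over a compact Kähler manifold*, Amer. J. Math. 123 (2001) 207.
18. J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989) 53.
19. C. Taubes, *Self-dual Yang–Mills connections on non-self-dual 4-manifolds*, J. Diff. Geom. 17 (1982) 139.
20. D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973) 81.
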